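\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\mez}{\frac12}
\newcommand{\tdm}{\frac32}
\newcommand{\vr}{\varrho}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
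\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tg}{\tilde g}
\newcommand{\ou}{\overline{u}}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of well-posedness for free boundary IPM]{A Short Proof of Well-Posedness for the Free Boundary Incompressible Porous Media Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Latocca and Nguyen proved that the incompressible porous media equation with a free upper surface is locally well-posed in $H^s$, $s>\frac32+\frac d2$, when the initial surface is stable and the initial density is close to a stratified profile. We give a short proof of their theorem, in finite and infinite depth, without paradifferential calculus and without any result on the Dirichlet--Neumann operator.

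\noindent The proof rests on one energy inequality for the difference of two states. It also shows that the density perturbation may be arbitrarily large if the Rayleigh--Taylor condition is imposed on the full pressure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fluid of variable density $\rho$ that seeps through a porous medium under its own weight is modelled by the incompressible porous media (IPM) equation
\begin{equation}\label{IPM}
\p_t\rho+u\cdot\na_{x,y}\rho=0,\qquad u=-\na_{x,y}p-\rho e_y,\qquad \di u=0.
\end{equation}
Here $x\in\Rr^d$ is the horizontal variable, $y$ the height, $u$ the velocity and $p$ the pressure.

In a fixed domain, the local theory of \eqref{IPM} goes back to \cite{CGO}. Later work concerns, among other things, the stability of stratified densities \cite{El,CCL,BMN} and the growth of derivatives \cite{KY}. When the density is constant and the fluid has a free upper surface, one obtains the one-phase Muskat problem. That problem is parabolic. It is locally well-posed in Sobolev spaces \cite{CGS,AMS,NP} and has global solutions for large data \cite{DGN,AK}.

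Latocca and Nguyen \cite{LN} treated a variable density and a free surface together, and proved local well-posedness near stratified densities. They start from the paralinearization of the Dirichlet--Neumann operator in \cite{ABZ,NP}. They then prove tame estimates for the pressure in the bulk and a second family of estimates for differences, and construct solutions by an iteration in which each step involves a vanishing viscosity limit. Wan and Yang \cite{WY} have since treated surface tension. For zero surface tension they rely on the theorem of \cite{LN}, of which we know no other proof.

The purpose of this paper is to prove that theorem by an elementary energy argument. We use no result of the works just cited, only the textbook facts listed in Section~\ref{sec:facts}.

\subsection{Setting of the problem}

We keep the formulation of \cite{LN}. The free surface is the graph $\Sigma_f=\{y=f(x,t)\}$, with normal $N=(-\na f,1)$, and the fluid occupies
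\[
\Omega_f=\{y<f(x,t)\}\quad\text{(infinite depth)},\qquad
\Omega_f=\{b(x)<y<f(x,t)\}\quad\text{(finite depth)},
\]
where $b=-H+b_0$ and $H>0$. To treat both cases at once, we agree that in infinite depth $H=1$, $b_0=0$, and every condition involving $b$ or the bottom is void.

The pressure vanishes on $\Sigma_f$ and the bottom is impermeable. Fix a profile $\gamma(y)$, and write $\rho=\gamma(y)+g$, $\Gamma(y)=\int_0^y\gamma$ and $q=p+\Gamma(y)$. The velocity is then determined by
\begin{equation}\label{darcy}
u=-\na_{x,y}q-ge_y,\quad \di u=0\quad\text{in }\Omega_f,\qquad q|_{\Sigma_f}=\Gamma(f),\qquad u\cdot(\na b,-1)|_{y=b}=0.
\end{equation}
This is understood variationally: $\na q\in L^2(\Omega_f)$, and $\int_{\Omega_f}u\cdot\na\varphi=0$ whenever $\na\varphi\in L^2(\Omega_f)$ and $\varphi|_{\Sigma_f}=0$. In the notation of \cite{LN}, $\na q=\mathcal G[f]\Gamma(f)+\mathcal S[f]g$. The evolution equations are
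\begin{equation}\label{system}
\p_tf=u\cdot N|_{\Sigma_f},\qquad \p_tg+u\cdot\na_{x,y}g+\gamma'(y)u_y=0\quad\text{in }\Omega_{f(t)}.
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a distributional solution of \eqref{darcy}--\eqref{system} with
\[
f\in C([0,T];H^s)\cap L^2([0,T];H^{s+\mez}),\qquad g\in L^\infty([0,T];H^s(\Omega_{f(\cdot)})),\qquad \inf_{x,t}(f-b)>0.
\]

Let $S=\Rr^d\times J$, with $J=(-\infty,0)$ in infinite depth and $J=(-1,0)$ in finite depth. The flattening map of \cite{LN} is $\ff_f:S\to\Omega_f$,
\begin{equation}\label{flat}
\ff_f(x,z)=(x,\vr(x,z)),\qquad \vr=Hz+\eta,\qquad \eta=\cP f+\cP_bb_0,
\end{equation}
where $\cP=e^{\delta z\jb{D_x}}$ and $\cP_b=0$ in infinite depth, while in finite depth
\[
\cP=(1+z)e^{\delta z\jb{D_x}},\qquad \cP_b=-ze^{-\delta(1+z)\jb{D_x}}.
\]
We write $\tg=g\circ\ff_f$. Given $R,\fd>0$, we fix any $\delta>0$ such that $\p_z\vr\ge\mez$ in infinite depth, and $\p_z\vr\ge\frac\fd2$ in finite depth, for all $f$ with $\|f\|_{H^s}\le2R$ and $f-b\ge\fd$. Every small $\delta$ has this property, by \eqref{dzrho} below.

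\subsection{Main result}

The profile belongs to the following class, introduced in \cite{LN}.

\begin{defi}
A function $\gamma\in C^\infty(\Rr)$ belongs to $\mathfrak G$ if, for all $H>0$ and $\tau\ge0$, there is a non-decreasing function $C_\gamma$ such that, with all norms taken on $S$,
\begin{align}
\|\gamma'(Hz+\eta)w\|_{H^\tau}&\le C_\gamma(\|\eta\|_{L^\infty\cap H^\tau})\|w\|_{L^\infty\cap H^\tau},\label{G1}\\
\|(\gamma'(Hz+\eta_1)-\gamma'(Hz+\eta_2))w\|_{H^\tau}&\le C_\gamma(\|(\eta_1,\eta_2)\|_{L^\infty\cap H^\tau})\|(\eta_1-\eta_2)w\|_{L^\infty\cap H^\tau}.\label{G2}
\end{align}
\end{defi}

Stability is measured by the Rayleigh--Taylor coefficient
\begin{equation}\label{def:T}
\cT(f,g)=-N\cdot\na_{x,y}p|_{\Sigma_f}=\gamma(f)-N\cdot\na_{x,y}q|_{\Sigma_f}.
\end{equation}
Its value at $g=0$ is the functional $\cT(f)=\gamma(f)-G[f]\Gamma(f)$ of \cite{LN}, where $G[f]$ is the Dirichlet--Neumann operator. The result to be proved is \cite[Theorem 1.4]{LN}.

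\begin{theo}[Latocca--Nguyen]\label{thm:LN}
Let $d\ge1$, $s>\tdm+\frac d2$, $\gamma\in\mathfrak G$, $b_0\in H^{s+\mez}(\Rr^d)$ and $R,\fa,\fd>0$. There exist $\eps,T,L>0$ such that the following holds for all data with
\[
\|f_0\|_{H^s}\le R,\quad \cT(f_0)\ge2\fa,\quad f_0-b\ge2\fd,\quad \min\big\{\|g_0\|_{H^s(\Omega_{f_0})},\|\tg_0\|_{H^s(S)}\big\}\le\eps.
\]
\begin{enumerate}[(i)]
\item There is a unique solution on $[0,T]$ with data $(f_0,g_0)$, and it satisfies
\[
\|f\|_{C([0,T];H^s)}\le2R,\qquad \|f\|_{L^2([0,T];H^{s+\mez})}\le L,\qquad \cT(f)\ge\fa,\qquad f-b\ge\fd.
\]
\item We have $\tg\in C([0,T];H^s(S))$. For every $s'<s$, the map $(f_0,\tg_0)\mapsto(f,\tg)$ is continuous from this set of data, with the $H^s\times H^s$ topology, to
\[
\Big(C([0,T];H^{s'})\cap L^2([0,T];H^{s'+\mez})\Big)\times C([0,T];H^{s'}(S)).
\]
If $\|\tg_0\|_{H^s}\le\eps$, then $\|\tg\|_{C([0,T];H^s)}\le2\tM\eps$, where $\tM=\tM(s,d)$.
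\end{enumerate}
\end{theo}

We deduce it from a statement with no smallness assumption, which is no harder to prove.

\begin{theo}\label{thm:large}
Let $d,s,\gamma,b_0,R,\fa,\fd$ be as above and let $\kappa>0$. There exist $T,L,C>0$ such that all data with
\[
\|f_0\|_{H^s}\le R,\qquad \|\tg_0\|_{H^s(S)}\le\kappa,\qquad \cT(f_0,g_0)\ge2\fa,\qquad f_0-b\ge2\fd
\]
generate a unique solution on $[0,T]$. It satisfies $\tg\in C([0,T];H^s(S))$, $\|f\|_{L^2([0,T];H^{s+\mez})}\le L$ and, for all $t\in[0,T]$,
\begin{equation}\label{bounds}
\|f\|_{H^s}\le2R,\qquad\|\tg\|_{H^s}\le2\tM\kappa,\qquad\cT(f,g)\ge\fa,\qquad f-b\ge\fd,
\end{equation}
where $\tM=\tM(s,d)$. Any two such solutions obey
\begin{multline}\label{lip}
\|f_1-f_2\|_{C([0,T];H^{s-1})\cap L^2([0,T];H^{s-\mez})}+\|\tg_1-\tg_2\|_{C([0,T];H^{s-1})}\\
\le C\big(\|f_1(0)-f_2(0)\|_{H^{s-1}}+\|\tg_1(0)-\tg_2(0)\|_{H^{s-1}}\big).
\end{multline}
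\end{theo}

We comment on three points.

(i) \underline{The size of $g_0$}. In \cite{LN}, and in the vanishing surface tension limit of \cite{WY}, the effect of $g$ on the surface is a forcing term, which the dissipation absorbs when $g$ is small. Here its top-order part goes into the coefficient $\cT(f,g)$ and a transport term. To our knowledge, Theorem~\ref{thm:large} is new.

(ii) \underline{The two norms of $g_0$}. Part (i) of \cite[Theorem 1.4]{LN} is stated for $g_0$ in a ball, and part (ii) for $\tg_0$ in a ball. The minimum in Theorem~\ref{thm:LN} covers both.

(iii) \underline{Uniqueness}. The competing solution is not required to satisfy a stability condition.

\subsection{Heuristics}

This paragraph is only motivation. Displace the surface by a small function $h$. Since $p$ must vanish on the new surface, its value on the old one changes by $ah$, where $a=-\p_yp|_{\Sigma_f}$. To leading order, therefore,
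\begin{equation}\label{lin}
\p_th+G[f](ah)-\di(Vh)=0,\qquad V=\na_xq|_{\Sigma_f}.
\end{equation}
The second term is dissipative when $a>0$, and the third is a transport term. A horizontal derivative of a solution is such a displacement. Hence an $H^{s-1}$ estimate for differences should contain the $H^s$ estimate for a single solution. Finally, $s>\tdm+\frac d2$ makes all coefficients H\"older continuous with exponent larger than $\mez$. Commutators then gain half a derivative, which is all that is needed.

\subsection{Method of proof}

We work in $S$ throughout and never reduce the problem to the boundary.

(i) \underline{Bounds on the velocity}. We keep the pressure equation in divergence form and estimate it once, by Nirenberg's difference quotients \cite{Ni}. Proposition~\ref{prop:ell} covers fractional exponents, both depths, the bottom, the tame bound and the differences. The smoothing change of variables \eqref{flat} goes back to \cite{La,ABZ}. The same divergence form is used in \cite{WY}, where a related estimate is proved for smoother coefficients by freezing them.

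(ii) \underline{Contraction and a priori estimates}. We write an exact formula for the difference of two fluxes and test it against a single function. This gives the main inequality, \eqref{key}. The test function is Alinhac's good unknown \cite{Al} divided by $a$. The formula is a finite-difference version, in the bulk, of Lannes' shape derivative formula \cite{La}, which underlies \eqref{lin}; see \cite{AM,NP} for paradifferential versions, and \cite{CGS} for an energy method in flattened variables for the Muskat problem. Comparing a state with its translates then yields the $H^s$ estimate. This last device is classical, and is used in \cite{AMS,AK} to bound slopes in the Hele-Shaw flow.

(iii) \underline{Construction of solutions}. In \cite{LN}, linear transport equations are solved by extension to $\Rr^{d+1}$. We extend the density in the nonlinear system itself. Friedrichs' method then turns the system into an ordinary differential equation, and no boundary condition has to be preserved by the approximation.

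\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the linear estimates, and Section~\ref{sec:vel} the flattened system and the bounds on the velocity. The main inequality is proved in Section~\ref{sec:contra}, and the a priori estimates are deduced from it in Section~\ref{sec:apriori}. Both theorems are proved in Section~\ref{sec:lwp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $s>\tdm+\frac d2$. Thus $s>2$, and $H^{s-1}(S)$ and $H^{s-\tdm}(\Rr^d)$ are algebras embedded in $L^\infty$. On $\Rr^n$ we set $\jb{D}=(1-\Delta)^{1/2}$ and $(u,v)_{H^\tau}=(\jb{D}^\tau u,\jb{D}^\tau v)_{L^2}$, a pairing which extends to $H^{\tau-1}\times H^{\tau+1}$. On $S$ and $\Omega_f$ we use the Sobolev--Slobodeckij norms, so that
\begin{equation}\label{step}
\|u\|_{H^{\tau+1}}\simeq\|u\|_{L^2}+\|\na u\|_{H^\tau},\qquad\tau\ge0.
\end{equation}
On $S$, $\na$ means $\na_{x,z}$. Subscripts, as in $W=(W_x,W_z)$, denote components and never derivatives. We abbreviate $C([0,T];E)$ and $L^p([0,T];E)$ to $C_TE$ and $L^p_TE$.

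\subsection{Product, commutator, and transport estimates}\label{sec:facts}

We take the following facts from the literature. In (F3) and (F4) the domain is $\Rr^n$, or $S$ with $n=d+1$.

\begin{enumerate}
\item[(F1)] (\cite[Chapter VI]{St}, \cite[Chapter 1]{LM}) There is a linear extension operator $\fC$, bounded from $H^\tau(S)$ to $H^\tau(\Rr^{d+1})$ for all $\tau\ge0$. The spaces $H^\tau(S)$ form an interpolation scale and obey the Sobolev embeddings.
\item[(F2)] (\cite[Chapter 1]{LM}) We have $\|u\|_{L^2_zH^\tau_x}\les\|u\|_{H^\tau(S)}$ for $\tau\ge0$, and $\sup_z\|u(\cdot,z)\|_{H^{\tau-\mez}}\les\|u\|_{H^\tau(S)}$ for $\tau>\mez$. If $f\in L^2_TH^{s+\mez}$ and $\p_tf\in L^2_TH^{s-\mez}$, then $f\in C_TH^s$.
\item[(F3)] (\cite[Section 2.8]{BCD}, \cite[Chapter 4]{RS}) If $0\le\tau\le\min(\tau_1,\tau_2)$ and $\tau<\tau_1+\tau_2-\frac n2$, then $\|uv\|_{H^\tau}\les\|u\|_{H^{\tau_1}}\|v\|_{H^{\tau_2}}$.
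\item[(F4)] (\cite[Chapter 5]{RS}) If $\Psi\in C^\infty(\Rr^m)$ and $\tau>\frac n2$, then $\|\Psi(u)-\Psi(0)\|_{H^\tau}\le C(\|u\|_{L^\infty})\|u\|_{H^\tau}$.
\item[(F5)] (\cite[Theorem 3.19]{BCD}) If $U,k\in L^2_TH^s(\Rr^{d+1})$ and $\theta_0\in H^s(\Rr^{d+1})$, then $\p_t\theta+U\cdot\na\theta=k$ has a solution $\theta\in C_TH^s$ with $\theta(0)=\theta_0$.
\end{enumerate}

We also need an elementary commutator estimate of Kato--Ponce type \cite{KP}.

\begin{lemm}\label{lem:comm}
Let $0<\beta\le1$, $\beta\le\tau\le\sigma$ and $\sigma>\frac n2+\beta$. Then, on $\Rr^n$,
\[
\|[\jb{D}^\tau,c]u\|_{L^2}\les\|c\|_{H^\sigma}\|u\|_{H^{\tau-\beta}}.
\]
\end{lemm}

\begin{proof}
Treating the cases $|\xi-\zeta|\ge\mez\jb\zeta$ and $|\xi-\zeta|<\mez\jb\zeta$ separately, we find
\[
|\jb\xi^\tau-\jb\zeta^\tau|\les\jb{\xi-\zeta}^\tau+\jb{\xi-\zeta}^\beta\jb\zeta^{\tau-\beta}.
\]
Let $c^*,u^*$ have Fourier transforms $|\hat c|,|\hat u|$. The norm of the commutator is then controlled by $\|(\jb D^\tau c^*)u^*\|_{L^2}+\|(\jb D^\beta c^*)\jb D^{\tau-\beta}u^*\|_{L^2}$. Since $\sigma-\beta>\frac n2$, (F3) applies to both terms.
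\end{proof}

Taking $(n,\sigma,\beta)=(d+1,s,1)$ and integrating by parts gives, on $\Rr^{d+1}$,
\begin{equation}\label{kato}
|(U\cdot\na\theta,\theta)_{H^\tau}|\les\|U\|_{H^s}\|\theta\|_{H^\tau}^2,\qquad\tau\in\{s-1,s\},\quad\theta\in H^{\tau+1}.
\end{equation}

We call \emph{coefficient} an element of $\Rr+H^{s-\mez}(S)$. Coefficients are bounded, and H\"older continuous with some exponent larger than $\mez$. By (F4), smooth functions of coefficients are coefficients.

\begin{lemm}\label{lem:coef}
If $c$ is a coefficient then, with constants depending on its norm,
\begin{align}
\|cu\|_{H^\tau(S)}&\les\|u\|_{H^\tau(S)},\qquad 0\le\tau\le s-\tfrac12,\label{c1}\\
\|u\na c\|_{H^\tau(S)}&\les\|u\|_{H^{\tau+\mez}(S)},\qquad 0\le\tau\le s-\tfrac32,\label{c2}\\
\|h\,(\na c)(\cdot,z)\|_{L^2(\Rr^d)}&\les\|h\|_{H^\mez(\Rr^d)},\qquad z\in\overline J,\label{c3}\\
\|[\jb{D_x}^{s-1},c]u\|_{L^2(S)}&\les\|u\|_{H^{s-\tdm}(S)},\label{c4}\\
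\|cu\|_{H^s(S)}&\les\|u\|_{H^s(S)}+\|\na c\|_{H^{s-1}(S)}\|u\|_{H^{s-1}(S)}.\label{c5}
\end{align}
\end{lemm}

\begin{proof}
The first two estimates are cases of (F3). By (F2), $c(\cdot,z)$ is bounded in $\Rr+H^{s-1}(\Rr^d)$ and $(\na c)(\cdot,z)$ is bounded in $H^{s-2}(\Rr^d)$. Hence \eqref{c3} follows from (F3), and \eqref{c4} follows from Lemma~\ref{lem:comm}, applied for each $z$ with $n=d$, $\sigma=\tau=s-1$ and $\beta=\mez$. For \eqref{c5}, estimate $\na(cu)=c\na u+u\na c$ in the algebra $H^{s-1}(S)$.
\end{proof}

\subsection{Elliptic regularity with Sobolev coefficients}

Let $\cV$ be the Hilbert space of functions $v$ with $\na v\in L^2(S)$ and $v|_{z=0}=0$, normed by $\|\na v\|_{L^2}$. Call a vector field $W\in L^2(S)$ \emph{solenoidal} if $\int_SW\cdot\na\varphi=0$ for all $\varphi\in\cV$. This is the weak form of the conditions $\di W=0$ in $S$ and $W_z=0$ on the bottom. Horizontal translations preserve $\cV$ and the solenoidal fields.

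\begin{prop}\label{prop:ell}
Let $A$ be a uniformly positive definite matrix of coefficients. For every vector field $\Phi\in L^2(S)$ there is a unique $v\in\cV$ such that $W=A\na v+\Phi$ is solenoidal. It satisfies
\begin{align}
\|\na v\|_{H^\tau}&\les\|\Phi\|_{H^\tau},\qquad0\le\tau\le s-\tfrac12,\label{ell}\\
\|\na v\|_{H^s}&\les\|\Phi\|_{H^s}+\|\na A\|_{H^{s-1}}\|\Phi\|_{H^{s-1}},\label{tame}
\end{align}
whenever the right-hand sides are finite. The constants depend on $A$ only through its ellipticity constant and its norm in $\Rr+H^{s-\mez}$.
\end{prop}

\begin{proof}
The Lax--Milgram lemma gives existence, uniqueness, and \eqref{ell} for $\tau=0$.

\emph{Step 1: gaining one derivative.} Suppose that \eqref{ell} is known for some $\tau\le s-1$. For $\ell\in\Rr^d$ set $\Delta_\ell u(x,z)=u(x+\ell,z)-u(x,z)$. The field
\[
\Delta_\ell W=A\na\Delta_\ell v+(\Delta_\ell A)\na v(\cdot+\ell,\cdot)+\Delta_\ell\Phi
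\]
is solenoidal, so \eqref{ell} and \eqref{c1} give
\begin{equation}\label{dq}
\|\na\Delta_\ell v\|_{H^\tau}+\|\Delta_\ell W\|_{H^\tau}\les\|\Delta_\ell\Phi\|_{H^\tau}+\|(\Delta_{-\ell}A)\na v\|_{H^\tau}.
\end{equation}
Dividing by $|\ell|$ and letting $\ell\to0$, we bound $\na\na_xv$ and $\na_xW$ in $H^\tau$, hence also $\p_zW_z=-\di_xW_x$. By \eqref{step},
\[
\|\na_xv\|_{H^{\tau+1}}+\|W_z\|_{H^{\tau+1}}\les I_\tau:=\|\Phi\|_{H^{\tau+1}}+\sup_{\ell\ne0}|\ell|^{-1}\|(\Delta_\ell A)\na v\|_{H^\tau}.
\]
The remaining derivative is $\p_zv=A_{zz}^{-1}(W_z-\Phi_z-A_{zx}\cdot\na_xv)$. Thus \eqref{c1} and \eqref{c5} yield
\begin{equation}\label{gain}
\|\na v\|_{H^{\tau+1}}\les
\begin{cases}
I_\tau&\text{if }\tau\le s-\tdm,\\
I_{s-1}+\|\na A\|_{H^{s-1}}\|\Phi\|_{H^{s-1}}&\text{if }\tau=s-1.
\end{cases}
\end{equation}
The quotient $|\ell|^{-1}\Delta_\ell A$ is an average of translates of a derivative of $A$. In estimating $I_\tau$ we may therefore treat it as $\na A$.

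\emph{Step 2: the range $0\le\tau\le1$.} Let $\beta\in(\mez,1)$ be a H\"older exponent of $A$. By \eqref{dq} with $\tau=0$, we have $\|\Delta_\ell\na v\|_{L^2}\les|\ell|^\beta\|\Phi\|_{H^1}$ for $|\ell|\le1$. Hence
\[
\|\na v\|^2_{L^2_zH^\mez_x}\les\|\na v\|_{L^2}^2+\int_{|\ell|\le1}\frac{\|\Delta_\ell\na v\|_{L^2}^2}{|\ell|^{d+1}}\,d\ell\les\|\Phi\|_{H^1}^2.
\]
Now \eqref{c3} gives $I_0\les\|\Phi\|_{H^1}$. So \eqref{ell} holds for $\tau=1$, and by interpolation for $\tau\in[0,1]$.

\emph{Step 3: induction.} For $0\le\tau\le s-\tdm$, \eqref{c2} gives $I_\tau\les\|\Phi\|_{H^{\tau+1}}+\|\na v\|_{H^{\tau+\mez}}$. By \eqref{gain}, the cases $\tau$ and $\tau+\mez$ of \eqref{ell} imply the case $\tau+1$. This proves \eqref{ell}. Finally, $I_{s-1}\les\|\Phi\|_{H^s}+\|\na A\|_{H^{s-1}}\|\na v\|_{H^{s-1}}$ because $H^{s-1}(S)$ is an algebra, and \eqref{tame} follows.
\end{proof}

\section{Bounds on the velocity}\label{sec:vel}

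\subsection{Straightening of the free boundary}

Plancherel's theorem for integer $\tau$, followed by interpolation, gives
\begin{equation}\label{poisson}
\|\cP h\|_{H^\tau(S)}+\|\cP_bh\|_{H^\tau(S)}\le C(\tau,\delta)\|h\|_{H^{\tau-\mez}(\Rr^d)},\qquad\tau\ge0.
\end{equation}
Next, differentiate \eqref{flat} in $z$, and use $\|\jb\xi\hat h\|_{L^1}\les\|h\|_{H^s}$ together with $0\le1-e^{-t}\le t$ for $t\ge0$. With $m=1$ in infinite depth and $m=f-b$ in finite depth, this gives
\begin{equation}\label{dzrho}
\|\p_z\vr-m\|_{L^\infty}\le C(s,d)\,\delta\,(\|f\|_{H^s}+\|b_0\|_{H^s}).
\end{equation}

Fix $\delta>0$ and $M\ge1$. We call a state $(f,\tg,b_0)$ \emph{admissible} if
\[
\|f\|_{H^s}\le M,\qquad\|\tg\|_{H^s(S)}\le M,\qquad\|b_0\|_{H^{s+\mez}}\le M,\qquad\p_z\vr\ge1/M.
\]
In Sections~\ref{sec:vel}--\ref{sec:apriori}, all constants and all norms of coefficients are controlled by $(M,\delta,H,\gamma,s,d)$, and by $\fa$ when it appears. By \eqref{poisson}, the functions $\eta$, $\na\eta$, $\gamma(\eta)$ and $1/\p_z\vr$ of an admissible state are coefficients.

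\begin{lemm}\label{lem:comp}
For an admissible state, $\ff_f$ is bi-Lipschitz from $S$ onto $\Omega_f$, and $\|g\circ\ff_f\|_{H^\tau(S)}\simeq\|g\|_{H^\tau(\Omega_f)}$ for $0\le\tau\le s$.
\end{lemm}

\begin{proof}
The first claim holds because $\na\vr$ is bounded and $\vr(x,\cdot)$ increases, at a rate at least $1/M$, from $b(x)$ or $-\infty$ to $f(x)$. For $\tau<1$, the second claim follows by changing variables in the integrals that define the norms. The entries of $\na\ff_f$ and of its inverse are coefficients. So the chain rule and \eqref{c1} give $\|\na(g\circ\ff_f)\|_{H^\tau}\simeq\|(\na g)\circ\ff_f\|_{H^\tau}$ for $\tau\le s-1$. By \eqref{step}, the claim passes from $\tau$ to $\tau+1$.
\end{proof}

\subsection{The flux and the flattened system}

Set $Q=q\circ\ff_f$ and $(V,B)=(\na_xq,\p_yq)\circ\ff_f$, so that $\na Q=(V,0)+B\na\vr$. The matrix of coefficients
\[
A=\p_z\vr\,(\na\ff_f)^{-1}(\na\ff_f)^{-T}=\begin{bmatrix}\p_z\vr\,I_d&-\na_x\vr\\-\na_x\vr^T&(1+|\na_x\vr|^2)/\p_z\vr\end{bmatrix}
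\]
is uniformly positive definite. For every $(V',B')\in\Rr^d\times\Rr$ it satisfies
\begin{equation}\label{alg}
A\big((V',0)+B'\na\vr\big)=\big(V'\p_z\vr,\;B'-V'\cdot\na_x\vr\big).
\end{equation}
Define the \emph{flux}
\[
w=\p_z\vr\,(\na\ff_f)^{-1}(u\circ\ff_f)=-A\na Q-\tg e_z.
\]
Since $\int_{\Omega_f}u\cdot\na\varphi=\int_Sw\cdot\na(\varphi\circ\ff_f)$, problem \eqref{darcy} says exactly that $v=Q-\Gamma(\eta)$ belongs to $\cV$ and that
\begin{equation}\label{flux}
-w=A\na v+\Phi\ \text{ is solenoidal},\qquad\Phi=\gamma(\eta)A\na\eta+\tg e_z.
\end{equation}
By Proposition~\ref{prop:ell}, this determines $v$. We attach to the state the further quantities
\begin{equation}\label{def:Fuk}
F=w_z|_{z=0}=u\cdot N|_{\Sigma_f},\qquad\ou=\frac{w-(\cP F)e_z}{\p_z\vr},\qquad k=\gamma'(\vr)(B+\tg).
\end{equation}

\begin{prop}\label{prop:vel}
For an admissible state and $\tau\in\{s-\mez,s\}$,
\[
\|(\na v,V,B,w,\ou,k)\|_{H^\tau(S)}+\|F\|_{H^{\tau-\mez}(\Rr^d)}\les1+\|f\|_{H^{\tau+\mez}}.
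\]
In particular, $\na v$, $V$, $B$, $\ou$ and $\cP F$ are coefficients.
\end{prop}

\begin{proof}
Let $\mu=1+\|f\|_{H^{\tau+\mez}}$. We take $\tau=s-\mez$ first, so that $\mu\les1$; this provides the $L^\infty$ bounds needed in (F4) when $\tau=s$. By \eqref{poisson} we have $\|\eta\|_{H^{\tau+1}}\les\mu$, and then $\|\na A\|_{H^{\tau-1}}+\|\Phi\|_{H^\tau}\les\mu$ by (F4). Proposition~\ref{prop:ell} gives $\|\na v\|_{H^\tau}\les\mu$. Now $V$, $B$ and $w$ are smooth functions of $(\eta,\na\eta,\na v,\tg)$ that vanish at the origin, so (F4) bounds them. We then bound $F$ by (F2), $\cP F$ by \eqref{poisson}, $\ou$ by (F4), and $k$ by \eqref{G1}.
\end{proof}

By Lemma~\ref{lem:comp}, $u$ lies in $H^{s-\mez}(\Omega_f)$ and so tends to zero at infinity. Since $\p_t\vr=\cP\p_tf$, the chain rule shows that for admissible states \eqref{system} is equivalent to
\begin{equation}\label{flatsys}
\p_tf=F,\qquad\p_t\tg+\ou\cdot\na\tg=k\quad\text{in }S.
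\end{equation}
The chain rule is legitimate because either system, together with Proposition~\ref{prop:vel}, makes $\vr$ and the density locally Lipschitz in space and time. Note that
\begin{equation}\label{tangent}
\ou_z=0\quad\text{on }\p S,
\end{equation}
since $w_z$ and $\cP F$ both equal $F$ on the top and both vanish on the bottom. Finally, $p|_{\Sigma_f}=0$ implies $\na_{x,y}p=(\p_yp)N$ on $\Sigma_f$. With \eqref{def:T} and \eqref{darcy}, this gives
\begin{equation}\label{RT}
\cT(f,g)=\gamma(f)+\tg|_{z=0}+F=(1+|\na f|^2)\big(\gamma(f)-B|_{z=0}\big).
\end{equation}
Below, $\cT$ without arguments stands for $\cT(f,g)$.

\section{Contraction estimates}\label{sec:contra}

Consider two admissible states $(f_i,\tg_i,b_{0,i})$, $i=1,2$. We let the bottoms differ for the sake of Section~\ref{sec:apriori}. For any quantity $Z$ attached to a state, write $\jp Z=Z_1-Z_2$. Set
\[
\cD=\|\jp f\|_{H^{s-\mez}},\qquad\cE=\|\jp f\|_{H^{s-1}}+\|\jp\tg\|_{H^{s-1}(S)}+\|\jp{b_0}\|_{H^{s-\mez}}.
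\]

\begin{prop}\label{prop:key}
We have
\begin{equation}\label{diff}
\|\jp F\|_{H^{s-\tdm}}+\|\jp\ou\|_{H^{s-1}}+\|\jp k\|_{H^{s-1}}+\|\jp\cT\|_{L^\infty}\les\cD+\cE.
\end{equation}
If moreover $\cT_2\ge\fa>0$, then for some constants $c,C>0$,
\begin{equation}\label{key}
(\jp F,\jp f)_{H^{s-1}}\le-c\,\cD^2+C\cE^2.
\end{equation}
\end{prop}

The next two subsections prove \eqref{diff} and \eqref{key} in turn.

\subsection{The difference of the fluxes}

We have $\na Q_2+B_2\na\jp\eta=(V_2,0)+B_2\na\vr_1$. Using \eqref{alg} for each of the two states, both times with $(V',B')=(V_2,B_2)$, we obtain the exact identity
\[
A_1\big(\na Q_2+B_2\na\jp\eta\big)=A_2\na Q_2+K\na\jp\eta,\qquad K\xi:=(V_2\,\xi_z,\,-V_2\cdot\xi_x).
\]
Therefore $\jp{A\na Q}=A_1(\na\jp Q-B_2\na\jp\eta)+K\na\jp\eta$. We substitute
\[
\na\jp Q=\na\jp v+\gamma(\eta_2)\na\jp\eta+\jp{\gamma(\eta)}\na\eta_1,
\]
and set $\alpha=\gamma(\eta_2)-B_2$ and $r=\cP\jp f$. The result is
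\begin{equation}\label{identity}
-\jp w=A_1\big(\na\jp v+\alpha\na r\big)+K\na r+\cR,
\end{equation}
where
\[
\cR=\jp\tg e_z+\jp{\gamma(\eta)}A_1\na\eta_1+(\alpha A_1+K)\na\cP_b\jp{b_0}.
\]
If $\Psi$ is smooth and $Z_1,Z_2$ are vectors of coefficients, then $\jp{\Psi(Z)}=\int_0^1\Psi'(Z_2+t\jp Z)\,dt\,\jp Z$, and the integral is a coefficient. So \eqref{c1} gives
\begin{equation}\label{mv}
\|\jp{\Psi(Z)}\|_{H^{s-1}}\les\|\jp Z\|_{H^{s-1}}.
\end{equation}
From \eqref{mv}, \eqref{c1} and \eqref{poisson} we get
\begin{equation}\label{rR}
\|\cR\|_{H^{s-1}}+\|\na r\|_{H^{s-\tdm}}\les\cE,\qquad\|\na r\|_{H^{s-1}}\les\cD.
\end{equation}
Since $\jp w$ is solenoidal and $\jp v\in\cV$, we may apply \eqref{ell} to \eqref{identity}, with $\tau=s-\tdm$ and with $\tau=s-1$. Taking traces as well, we find
\begin{align}
\|(\na\jp v,\jp w)\|_{H^{s-\tdm}}+\|\jp F\|_{H^{s-2}}&\les\cE,\label{low}\\
\|(\na\jp v,\jp w)\|_{H^{s-1}}+\|\jp F\|_{H^{s-\tdm}}&\les\cD+\cE.\label{high}
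\end{align}
Now $B$ and $\ou$ are smooth functions of $Z=(\eta,\na\eta,\na v,\tg,\cP F)$, and $\|\jp Z\|_{H^{s-1}}\les\cD+\cE$ by \eqref{high} and \eqref{poisson}. Thus \eqref{mv} bounds $\jp B$ and $\jp\ou$. The bound on $\jp k$ follows from \eqref{G1} and \eqref{G2}, and the bound on $\jp\cT$ from the first equality in \eqref{RT}. This proves \eqref{diff}.

\subsection{Estimates for \texorpdfstring{$f$}{f}}

Set
\[
\Lambda=\jb{D_x}^{s-1}-1,\qquad h=\Lambda\jp f\in H^1(\Rr^d),\qquad a=\alpha|_{z=0}.
\]
Then $\Lambda r=\cP h$, $\|h\|_{L^2}\le\cE$ and $\|h\|_{H^{1/2}}\le\cD$. By \eqref{RT}, $a=\cT_2/(1+|\na f_2|^2)$ is bounded above and below by positive constants. We regard $a$ as a function on $S$ independent of $z$, and write $O(\cE)$ for any term whose $L^2(S)$ norm is $\les\cE$.

\emph{Step 1: the test function.} Define
\[
\psi=\Lambda\jp v+\alpha\,\cP h,\qquad\varphi=\psi/a.
\]
The symbol of $\Lambda$ is $\les|\xi|\jb\xi^{s-2}$. This is why we subtracted $1$: in infinite depth only the gradient of $\jp v$ is controlled. By \eqref{low}, \eqref{c1} and \eqref{poisson},
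\[
\|\psi\|_{L^2_zH^\mez_x}\les\|\na_x\jp v\|_{H^{s-\tdm}}+\|\cP h\|_{H^\mez}\les\cE.
\]
Hence $\psi\na a=O(\cE)$ by \eqref{c3}, and $(\cP h)\na\alpha=O(\cE)$ by \eqref{c2}. It follows that $\varphi\in H^1(S)$ and
\begin{equation}\label{gradphi}
a\na\varphi=\Lambda\na\jp v+\alpha\Lambda\na r+O(\cE),\qquad\varphi=O(\cE),\qquad\varphi|_{z=0}=h.
\end{equation}
The trace theorem then gives
\begin{equation}\label{trace}
\cD=\|h+\jp f\|_{H^\mez}\les\|\na\varphi\|_{L^2}+\cE.
\end{equation}

\emph{Step 2: commuting $\Lambda$.} Apply $\Lambda$ to \eqref{identity}. By \eqref{c4}, \eqref{rR} and \eqref{low}, the term $\Lambda\cR$ and the commutators with $A_1$, $\alpha A_1$ and $K$ are all $O(\cE)$. By \eqref{c2},
\[
K\na\cP h=Y+O(\cE),\qquad Y:=\big(\p_z(V_2\cP h),\,-\di_x(V_2\cP h)\big).
\]
In view of \eqref{gradphi}, we have shown that
\begin{equation}\label{Lw}
-\Lambda\jp w=aA_1\na\varphi+Y+O(\cE).
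\end{equation}

\emph{Step 3: Green's formula.} The fields $\jp w$ and $Y$ are divergence free, and their vertical components vanish on the bottom, where $\cP h=0$. Therefore, for every $\chi\in H^1(S)$,
\[
\int_S\Lambda\jp w\cdot\na\chi=\int_{z=0}\Lambda\jp F\,\chi,\qquad\int_SY\cdot\na\chi=-\int_{z=0}\di_x(V_2h)\,\chi.
\]
Indeed, for $\chi\in C_c^\infty(\overline S)$ these are integrations by parts, after moving $\Lambda$ onto $\chi$ in the first one. They extend by density, since $\Lambda\jp w$, $Y$, $\Lambda\jp F$ and $\di_x(V_2h)$ are square integrable. Take $\chi=\varphi$. By \eqref{c3},
\[
\Big|\int_SY\cdot\na\varphi\Big|=\mez\Big|\int_{z=0}(\di_xV_2)\,h^2\Big|\les\|h\|_{H^\mez}\|h\|_{L^2}\le\cD\cE.
\]
Since $aA_1$ is uniformly positive definite, \eqref{Lw} now yields
\[
(\Lambda\jp F,h)_{L^2}\le-c\|\na\varphi\|_{L^2}^2+C\cE\|\na\varphi\|_{L^2}+C\cD\cE.
\]
By \eqref{trace} and Young's inequality, the right-hand side is at most $-c'\cD^2+C'\cE^2$. Finally,
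\[
(\jp F,\jp f)_{H^{s-1}}=(\Lambda\jp F,h)_{L^2}+(\jp F,2h+\jp f)_{L^2},
\]
and the last term is $\les\cE^2$ by \eqref{low}, since $s>2$. This proves \eqref{key}.\qed

\subsection{Estimates for \texorpdfstring{$g$}{g} and the extended system}

The bottom is now fixed. Let $\cH^\tau=H^\tau(\Rr^d)\times H^\tau(\Rr^{d+1})$. We call $X=(f,\theta)\in\cH^s$ admissible if $\|\theta\|_{H^s}\le M$ and the state $(f,\theta|_S,b_0)$ is admissible. With $F,\ou,k$ computed from that state, consider the \emph{extended system}
\begin{equation}\label{ext}
\p_tX=\cN(X):=(F,\Theta),\qquad\Theta=\fC k-(\fC\ou)\cdot\na\theta.
\end{equation}
If $X$ solves \eqref{ext}, then $(f,\theta|_S)$ solves \eqref{flatsys}.

\begin{prop}\label{prop:N}
For admissible $X_1,X_2$,
\begin{equation}\label{Nlip}
\|\cN(X_i)\|_{\cH^{s-1}}\les1,\qquad\|\jp\cN\|_{\cH^{s-\tdm}}+\|\jp\cT\|_{L^\infty}\les\|\jp X\|_{\cH^{s-\mez}}.
\end{equation}
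If moreover $\cT_2\ge\fa$ and $f_2\in H^{s+\mez}$, then
\begin{equation}\label{Nmon}
(\jp\cN,\jp X)_{\cH^{s-1}}\le-c\|\jp f\|^2_{H^{s-\mez}}+C\big(1+\|f_2\|_{H^{s+\mez}}\big)\|\jp X\|_{\cH^{s-1}}^2.
\end{equation}
\end{prop}

\begin{proof}
The first bound follows from Proposition~\ref{prop:vel} with $\tau=s-\mez$. Next, write
\[
\jp\Theta=-(\fC\ou_2)\cdot\na\jp\theta+\big(\fC\jp k-(\fC\jp\ou)\cdot\na\theta_1\big).
\]
By \eqref{diff}, the last bracket has $H^{s-1}$ norm $\les\cD+\cE$, and here $\cE\les\|\jp X\|_{\cH^{s-1}}$. By (F3), the first term has $H^{s-\tdm}$ norm $\les\|\jp\theta\|_{H^{s-\mez}}$. Together with \eqref{diff}, this gives \eqref{Nlip}. Using \eqref{kato} for the first term instead, we get
\[
(\jp\Theta,\jp\theta)_{H^{s-1}}\les\|\ou_2\|_{H^s}\|\jp\theta\|^2_{H^{s-1}}+(\cD+\cE)\|\jp\theta\|_{H^{s-1}}.
\]
To obtain \eqref{Nmon}, bound $\|\ou_2\|_{H^s}$ by Proposition~\ref{prop:vel}, add \eqref{key}, and apply Young's inequality.
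\end{proof}

\section{A priori estimates}\label{sec:apriori}

\begin{prop}\label{prop:apriori}
If $X=(f,\theta)\in\cH^{s+1}$ is admissible and $\cT\ge\fa$, then
\[
(F,f)_{H^s}\le-c\|f\|_{H^{s+\mez}}^2+C,\qquad(\Theta,\theta)_{H^s}\le C\big(1+\|f\|_{H^{s+\mez}}\big).
\]
\end{prop}

\begin{proof}
The second inequality follows from \eqref{kato} and Proposition~\ref{prop:vel}. For the first, let state $2$ be $(f,\theta|_S,b_0)$ and let state $1$ be its horizontal translate by $\ell e_j$, bottom included. Then $F_1$ is the translate of $F$. The admissibility bounds give $\cE\les|\ell|$. Divide \eqref{key} by $\ell^2$ and let $\ell\to0$:
\[
(F,-\p_j^2f)_{H^{s-1}}\le-c\|\p_jf\|^2_{H^{s-\mez}}+C.
\]
Sum over $j=1,\dots,d$ and add the inequality $(F,f)_{H^{s-1}}+c\|f\|^2_{H^{s-\mez}}\le C$.
\end{proof}

\section{Local well-posedness: proof of the main theorems}\label{sec:lwp}

Sections~\ref{sec:approx}--\ref{sec:uniq} prove Theorem~\ref{thm:large}. Constants depend on the parameters of that theorem and on $\delta$, but not on the data or on the index $n$ below.

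\subsection{Approximate solutions and uniform estimates}\label{sec:approx}

Let $\tM_1$ be the norm of $\fC:H^s(S)\to H^s(\Rr^{d+1})$, and let $\tM_2$ be the norm of the restriction map in the other direction. Set $\tM=\tM_1\tM_2$, $\kappa'=\tM_1\kappa$ and $X^0=(f_0,\fC\tg_0)$. Define
\[
\cO=\big\{(f,\theta)\in\cH^s:\ \|f\|_{H^s}<2R,\ \ \|\theta\|_{H^s}<2\kappa',\ \ \inf(f-b)>\fd,\ \ \inf\cT>\fa\big\}.
\]
By the choice of $\delta$, the first three conditions imply admissibility for a fixed $M$, even when the inequalities are not strict. By \eqref{Nlip}, $\cO$ is open.

Let $\Pi_n$ be the orthogonal projection of both components onto frequencies of modulus at most $n$. It does not increase Sobolev norms, and $\Pi_nX^0\to X^0$ in $\cH^s$. So for large $n$, the state $\Pi_nX^0$ lies in $\cO$ and satisfies $f-b\ge\frac74\fd$ and $\cT\ge\frac74\fa$. By \eqref{Nlip}, $\Pi_n\cN$ is bounded and Lipschitz on $\cO\cap\Pi_n\cH^s$, where all Sobolev norms are equivalent. Hence the ordinary differential equation
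\[
\p_tX_n=\Pi_n\cN(X_n),\qquad X_n(0)=\Pi_nX^0,
\]
has a maximal solution $X_n=(f_n,\theta_n):[0,T_n)\to\cO\cap\Pi_n\cH^s$.

Let $t<\min(T_n,1)$. Since $\Pi_nX_n=X_n$, Proposition~\ref{prop:apriori} and the Cauchy--Schwarz inequality give
\begin{equation}\label{unif}
\|f_n(t)\|_{H^s}^2+2c\int_0^t\|f_n\|^2_{H^{s+\mez}}\le R^2+Ct,\qquad\|\theta_n(t)\|_{H^s}^2\le(\kappa')^2+Ct^\mez.
\end{equation}
By \eqref{Nlip}, $\|X_n(t)-X_n(0)\|_{\cH^{s-1}}\les t$. Interpolation with the $\cH^s$ bound gives
\begin{equation}\label{holder}
\|X_n(t)-X_n(0)\|_{\cH^{s-\mez}}\les t^\mez.
\end{equation}
By the Sobolev embedding and \eqref{Nlip}, $f_n$ and $\cT$ therefore move by at most $Ct^\mez$ in $L^\infty$. So there is $T\in(0,1]$, independent of $n$ and of the data, such that for $t<\min(T_n,T)$,
\[
\|f_n\|_{H^s}\le\tfrac32R,\qquad\|\theta_n\|_{H^s}\le\tfrac32\kappa',\qquad f_n-b\ge\tfrac32\fd,\qquad\cT\ge\tfrac32\fa.
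\]
Suppose that $T_n\le T$. As the vector field is bounded, $X_n(t)$ has a limit as $t\to T_n$. These inequalities place the limit in $\cO$, which contradicts maximality. Hence $T_n>T$.

\subsection{Passing to the limit}

For $m\ge n$, the difference $X_n-X_m$ lies in the range of $\Pi_m$, so
\[
\mez\frac d{dt}\|X_n-X_m\|^2_{\cH^{s-1}}=\big(\cN(X_n)-\cN(X_m),X_n-X_m\big)_{\cH^{s-1}}+\big(\cN(X_n),(1-\Pi_n)X_m\big)_{\cH^{s-1}}.
\]
The last term is $\les n^{-1}\|X_m\|_{\cH^s}\les n^{-1}$. By \eqref{Nmon}, \eqref{unif} and Gr\"onwall's lemma, $(X_n)$ is a Cauchy sequence in $C_T\cH^{s-1}$. Being bounded in $C_T\cH^s$, it converges in $C_T\cH^{s-\mez}$ to some $X=(f,\theta)$.

By weak lower semicontinuity and \eqref{Nlip}, $X(t)$ satisfies the non-strict versions of the inequalities defining $\cO$. Likewise \eqref{unif} gives $\|f\|_{L^2_TH^{s+\mez}}\le L$ for a uniform constant $L$. By \eqref{Nlip}, $\Pi_n\cN(X_n)\to\cN(X)$ in $C_T\cH^{s-\tdm}$, so $X$ solves \eqref{ext} with $X(0)=X^0$. Therefore $(f,\tg):=(f,\theta|_S)$ solves \eqref{flatsys} and obeys \eqref{bounds}.

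\subsection{Continuity in time, uniqueness, and continuity of the flow}\label{sec:uniq}

\begin{lemm}\label{lem:lift}
Let $(f,\tg)$ be an admissible solution of \eqref{flatsys} on $[0,T]$ with $f\in L^2_TH^{s+\mez}$. Then $\tg=\theta|_S$ for some solution $(f,\theta)\in C_T\cH^s$ of \eqref{ext} with $\theta(0)=\fC\tg(0)$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:vel}, $\p_tf=F\in L^2_TH^{s-\mez}$ and $\ou,k\in L^2_TH^s(S)$. Thus $f\in C_TH^s$ by (F2). By (F5), the linear equation $\p_t\theta+(\fC\ou)\cdot\na\theta=\fC k$ has a solution $\theta\in C_TH^s$ with $\theta(0)=\fC\tg(0)$. The difference $e=\theta|_S-\tg\in L^\infty_TH^1(S)$ solves $\p_te+\ou\cdot\na e=0$ with $e(0)=0$. By \eqref{tangent},
\[
\frac d{dt}\|e\|_{L^2}^2=\int_S(\di\ou)\,e^2\les\|\ou\|_{H^s}\|e\|_{L^2}^2.
\]
Hence $e=0$, and so $(f,\theta)$ solves \eqref{ext}.
\end{proof}

For the pair constructed above, the lemma gives $f\in C_TH^s$ and $\tg\in C_TH^s(S)$. By Lemma~\ref{lem:comp}, $(f,\tg\circ\ff_f^{-1})$ is then a solution of \eqref{darcy}--\eqref{system}.

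Now let $X_1,X_2$ be admissible solutions of \eqref{ext} with $\cT_2\ge\fa$ and $\|f_2\|_{L^2_TH^{s+\mez}}\le L$. They are Lipschitz in time with values in $\cH^{s-1}$. So \eqref{Nmon} and Gr\"onwall's lemma give
\begin{equation}\label{stab}
\|\jp X\|_{C_T\cH^{s-1}}+\|\jp f\|_{L^2_TH^{s-\mez}}\les\|\jp X(0)\|_{\cH^{s-1}}.
\end{equation}
Applied to two of the solutions we have constructed, this gives \eqref{lip}.

For uniqueness, let $(f_2,g_2)$ be our solution and let $(f_1,g_1)$ be any solution with the same data. Neither the notion of solution nor $\cT$ depends on the flattening. By \eqref{dzrho} and Lemma~\ref{lem:comp}, we may therefore choose a smaller $\delta$ and a larger $M$ for which both are admissible. Lemma~\ref{lem:lift} lifts them to solutions of \eqref{ext} with the same initial value, which are admissible after enlarging $M$ again. These coincide by \eqref{stab}. The proof of Theorem~\ref{thm:large} is complete.\qed

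\subsection{Proof of Theorem~\ref{thm:LN}}

Consider $f_0$ with $\|f_0\|_{H^s}\le R$ and $f_0-b\ge2\fd$. By Lemma~\ref{lem:comp}, there is $C_1\ge1$ such that $\|\tg_0\|_{H^s}\le C_1\|g_0\|_{H^s}$. By \eqref{diff}, applied to the states $(f_0,\tg_0,b_0)$ and $(f_0,0,b_0)$, there is $C_2$ such that
\[
\|\cT(f_0,g_0)-\cT(f_0)\|_{L^\infty}\le C_2\|\tg_0\|_{H^s}\qquad\text{whenever }\|\tg_0\|_{H^s}\le1.
\]
Set $\eps=C_1^{-1}\min(1,\fa/C_2)$. The data in Theorem~\ref{thm:LN} then satisfy $\|\tg_0\|_{H^s}\le C_1\eps$ and $\cT(f_0,g_0)\ge\fa$.

Apply Theorem~\ref{thm:large} with $\fa/2$ in place of $\fa$, once with $\kappa=C_1\eps$ and once with $\kappa=\eps$, and keep the smaller $T$. This gives existence, uniqueness, the continuity of $\tg$ in time, and every bound in Theorem~\ref{thm:LN} except $\cT(f)\ge\fa$. For that one, apply \eqref{diff} to the states $(f(t),0,b_0)$ and $(f_0,0,b_0)$, and pass to the limit in \eqref{holder}:
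\[
\|\cT(f(t))-\cT(f_0)\|_{L^\infty}\les\|f(t)-f_0\|_{H^{s-\mez}}\les t^\mez.
\]
So $\cT(f)\ge\fa$ on $[0,T]$ after decreasing $T$, uniformly in the data.

Finally, the solutions are uniformly bounded in $(C_TH^s\cap L^2_TH^{s+\mez})\times C_TH^s(S)$. Interpolating between this bound and \eqref{lip} shows that the solution map is H\"older continuous into $(C_TH^{s'}\cap L^2_TH^{s'+\mez})\times C_TH^{s'}(S)$ for every $s'<s$.\qed

\end{document}
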